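\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:slice}}
\newtheorem*{thmB}{Theorem~\ref{thm:conc}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Shake slice for every nonzero framing]{Knots that are shake slice for every nonzero framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

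\begin{abstract}
A knot is \textit{$r$--shake slice} if the second homology of the trace of its $r$--framed surgery is generated by an embedded sphere. Working in the topological category, we construct knots that are $r$--shake slice for every integer $r\neq 0$ and yet are not slice. They generate a subgroup of infinite rank in the concordance group, and all of their nonzero rational surgeries are homology cobordant to lens spaces. We then construct infinitely many knots, no two of which are concordant even up to reversal, that are pairwise $r$--shake concordant for every integer $r$ and have homology cobordant $r$--surgeries for every rational number $r$, zero included. This gives a negative answer, in the topological category, to Hedden's question of whether the homology cobordism classes of the Dehn surgeries on a knot determine its concordance class.
\end{abstract}

\maketitle

%===========================================================
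\section{Introduction}\label{sec:intro}

A $4$--manifold with the homotopy type of $S^2$ need not contain an embedded sphere carrying its homology. The basic examples come from knots. For an oriented knot $K\subset S^3$ and an integer $r$, the \textit{trace} $W_K^r$ is the union of $B^4$ and a $2$--handle attached along $K$ with framing $r$. Following Akbulut~\cite{Akb77}, one calls $K$ \textit{$r$--shake slice} if an embedded sphere generates $H_2(W^r_K)$. The relative notion, \textit{$r$--shake concordance}, was developed by Cochran and Ray~\cite{CR16}; we recall its definition in Section~\ref{sec:background}. For $r\in\Q$, write $M^r_K$ for the result of $r$--surgery on $K$. If two knots are $r$--shake concordant then their $r$--surgeries are homology cobordant~\cite[Proposition~5.1]{CR16}.

A slice disk produces a sphere in every trace at once, and a concordance produces shake concordances and homology cobordisms for every $r$ at once. A single value of $r$ can lose information. This paper asks whether anything is lost when all values of $r$ are taken together, and there are two natural forms of this question.
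\begin{enumerate}
\item Must a knot that is $r$--shake slice for all integers $r$ be slice? (See~\cite[Section~2]{FMNOPR}.)
\item If $M^r_K$ is homology cobordant to $M^r_L$ for all $r\in\Q$, must $K$ be concordant to $L$? This was asked by Hedden~\cite{MPIM}; see~\cite[Section~1.1]{FMNOPR}.
\end{enumerate}
A knot and its reverse have the same surgeries but need not be concordant~\cite{Liv83}. So in (2) one should either allow reversal in the conclusion or ask that the cobordisms preserve the homology class of the positive meridian. Both questions make sense smoothly and topologically. \textit{Unless we say otherwise, $4$--manifolds in this paper are topological and surfaces are locally flat.} In particular, our non-slice knots are not even topologically slice.

Most earlier results concern one framing at a time. For each $r\neq0$ there are non-slice knots that are smoothly $r$--shake slice~\cite{Akb77,Lic79,Akb93,AJOT13}; see~\cite{Sti21,She26} for quantitative refinements. For each $r$, Cochran and Ray found infinitely many smooth concordance classes that are pairwise smoothly $r$--shake concordant~\cite[Theorem~4.1]{CR16}. In these constructions the knots change with $r$. The failure of the $0$--surgery and the $0$--trace to determine the smooth concordance class or the smooth slice genus is studied in~\cite{CFHH13,Yas15,MP18,Pic19}.

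The closest work to ours is that of Feller, Miller, Nagel, Orson, Powell and Ray~\cite{FMNOPR}. They determined when $H_2(W^r_K)$ is generated by a sphere whose complement has abelian fundamental group. They deduced that there are non-slice knots that are $r$--shake slice for every prime power $r$, and hence non-concordant knots with infinitely many homology cobordant surgeries. Such spheres cannot serve for all $r\neq 0$. Their existence forces the $|r|$--fold cyclic branched cover of $K$ to be a homology sphere, and if that holds for all $r\neq0$ then $K$ has Alexander polynomial one~\cite{Liv02} and is slice~\cite{FQ90}. Our first theorem reaches every nonzero framing. Let $U$ denote the unknot.

\begin{thmA}
There are knots $K_m$, $m\geq 2$, such that every nontrivial linear combination $K$ of the $K_m$ has the following properties.
\begin{enumerate}
\item $K$ is $r$--shake slice for every integer $r\neq 0$.
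\item $M^r_K$ is homology cobordant to $M^r_U$ for every rational number $r\neq0$.
\item $K$ is not slice, even in a homology $4$--ball, and is not $0$--shake slice.
\end{enumerate}
\end{thmA}

Thus no set of framings that omits $0$ can detect sliceness. In the relative case we are able to include $0$ as well.

\begin{thmB}
There are knots $L_i$, $i\geq 0$, such that the following hold whenever $i\neq j$.
\begin{enumerate}
\item $L_i$ and $L_j$ are $r$--shake concordant for every integer $r$.
\item For every $r\in\Q$ there is a homology cobordism from $M^r_{L_i}$ to $M^r_{L_j}$ in which the positive meridians are homologous.
\item $L_j$ is not concordant to $L_i$, nor to its reverse, its mirror image, or its inverse.
\end{enumerate}
\end{thmB}

So the answer to Hedden's question in the topological category is no, under either reading of the question.

Both theorems come from the failure of residual finiteness. Suppose that $R$ bounds a slice disk whose exterior has fundamental group $G$, with meridian $t$. The resulting sphere in $W^r_R$ has complement with fundamental group $G/\nc{t^r}$. By an argument of Cochran, Friedl and Teichner~\cite{CFT09}, combined as in~\cite{FMNOPR} with Boyer's classification of simply connected $4$--manifolds, the sphere survives any satellite operation on $R$ along a curve that is trivial in this quotient. We therefore want an element of $G$ that is nontrivial, but dies as soon as $t$ is given finite order. A residually finite group has no such element. However, the Baumslag--Solitar group~\cite{BS62}
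\[
\langle a,t\mid ta^2t^{-1}=a^3\rangle
\]
is the group of a ribbon disk, and $[a,tat^{-1}]$ is an element of the required kind. (The solvable group $\langle a,t\mid tat^{-1}=a^2\rangle$ was used by Friedl and Teichner~\cite{FT05} for the opposite purpose of producing slice disks.)

The main work is to show that this commutator is visible to \textit{every} potential slice disk. The framework is that of the von Neumann $\rho$--invariants of Cochran, Orr and Teichner~\cite{COT03}. We use the Cheeger--Gromov bound as in~\cite{CT07}, and we follow Cochran, Harvey and Leidy~\cite{CHL09} in applying duality without localizing to a principal ideal domain. For Theorem~\ref{thm:conc} we must separate knots whose $0$--surgeries are homology cobordant, so we study slice disks for $L_j\#Q$ with $Q$ arbitrary. Coefficients in a Novikov ring make the summand $Q$ invisible, and this lets us show that the Alexander module of $L_j$ injects into that of any such disk. It follows that the longitude of the summand $L_j$ survives in a solvable quotient of the disk group, although it is trivial in the $0$--surgery on $L_j$. A further satellite operation along that longitude is what distinguishes the knots.

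\subsection*{Remark} Our spheres and cobordisms rely on Freedman's work, and we do not claim that they can be smoothed. We do not settle the smooth form of Hedden's question, nor whether $0$--shake slice knots are slice; in particular question~(1), with $r=0$ included, is left open.

\subsection*{Outline} Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:cobordisms} turns null-homotopies into homology cobordisms and shake concordances. The knots $K_m$ are constructed in Section~\ref{sec:examples}. Section~\ref{sec:obstructions} contains the main obstruction and the proof of Theorem~\ref{thm:slice}, and Section~\ref{sec:concordant} contains the proof of Theorem~\ref{thm:conc}.

%===========================================================
\section{Background and preliminaries}\label{sec:background}

Manifolds are compact and oriented, knots are oriented, and homology is integral unless coefficients are shown. We write $E_K$ for the exterior of $K$, $M_K$ for $M^0_K$, and $-K$ for the concordance inverse of $K$. The derived series of a group $\pi$ is $\pi=\pi^{(0)}\supset\pi^{(1)}\supset\cdots$. We refer to~\cite{FQ90,FNOP} for the foundations of topological $4$--manifolds, including normal bundles and the additivity of the Kirby--Siebenmann invariant $\ks$.

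Let $\alpha_K\in H_2(W^r_K)$ be the generator given by the core of the $2$--handle, oriented so that its boundary is $K$, minus a Seifert surface. The \textit{punctured trace} is obtained by deleting the open ball of radius $1/2$ from $B^4\subset W^r_K$. Gluing the punctured traces of $L$ and $K$ by the identity of $S^3$ gives a manifold $W^r_{L,K}$, which is $S^3\times[0,1]$ with a $2$--handle attached at each end.

\begin{defn}
The knots $L$ and $K$ are \textbf{$r$--shake concordant} if $\alpha_K-\alpha_L\in H_2(W^r_{L,K})$ is represented by an embedded sphere.
\end{defn}

This is the class represented by a capped-off concordance, called the $(1,1)$ class in~\cite{CR16}. Any two $r$--shake slice knots are $r$--shake concordant: move the two spheres into the punctured traces and join them by a tube.

Next we recall \textit{infection}. Let $\eta$ be a framed knot in a $3$--manifold $Y$, with tubular neighborhood $\nu\eta$, and let $J$ be a knot in $S^3$. The manifold $Y(\eta,J)$ is obtained by replacing $\nu\eta$ with $E_J$, so that the framing curve of $\eta$ becomes the meridian of $J$ and the meridian of $\eta$ becomes the inverse of the longitude of $J$. There is a map $E_J\to\nu\eta$ which is the gluing map on the boundary, is a homology isomorphism, and induces the abelianization on $\pi_1$. Extending by the identity gives the \textit{collapse}
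\[
c\colon Y(\eta,J)\to Y.
\]
It has degree one and is a homology isomorphism. On fundamental groups it is onto, with kernel normally generated by $\pi_1(E_J)^{(1)}$. The following fact is standard.

\begin{lem}\label{lem:derived}
If $\eta\in\pi_1(Y)^{(n)}$, then every homomorphism from $\pi=\pi_1(Y(\eta,J))$ to a group $\Gamma$ with $\Gamma^{(n+1)}=1$ factors through $c_*$.
\end{lem}

\begin{proof}
The meridian $\mu_J$ lies in $\pi^{(n)}\cdot\ker c_*$. Suppose that $\pi_1(E_J)$ maps into $\pi^{(k)}$ with $k<n$. Then $\ker c_*\subset\pi^{(k+1)}$, so $\mu_J\in\pi^{(k+1)}$. As $\mu_J$ normally generates $\pi_1(E_J)$, that group maps into $\pi^{(k+1)}$. By induction it maps into $\pi^{(n)}$, and so $\ker c_*\subset\pi^{(n+1)}$.
\end{proof}

If $\eta\subset S^3-K$ is unknotted in $S^3$ and has the zero framing, then $S^3(\eta,J)\cong S^3$ and $K$ becomes a satellite knot $K(\eta,J)$, with $M^r_{K(\eta,J)}=M^r_K(\eta,J)$ for all $r$. The collapse is the identity near $K$ and preserves the meridian and longitude. We use two cases.
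\begin{itemize}
\item If $\eta$ has linking number zero with $K$, we call it an \textit{infection curve}. It then bounds a surface in $E_K$, so its framing is the Seifert framing in each $M^r_K$. If several infection curves form an unlink, we can infect along them one after another.
\item If $\eta$ is a small meridian of $K$, then $K(\eta,J)=K\#J$. In this way we regard $E_K$ and $E_J$ as submanifolds of $M_{K\#J}$.
\end{itemize}

A \textit{slice exterior} for $K$ is a $4$--manifold $V$ with $\partial V=M_K$ such that the inclusion of a meridian into $V$ is a homology isomorphism. These are exactly the exteriors of slice disks for $K$ in homology $4$--balls. If $X$ is $E_K$, $M_K$ or a slice exterior, and $\pi=\pi_1(X)$, let $\A(X)=(\pi^{(1)}/\pi^{(2)})\otimes\Q$ be the rational Alexander module. It is a $\Q[t^{\pm1}]$--module of finite dimension over $\Q$~\cite{Mil68}. Put $\A(K)=\A(E_K)=\A(M_K)$. The collapse along an infection curve induces an isomorphism on $\A$. The Blanchfield form on $\A(K)$ is nonsingular, the splitting $\A(K\#J)=\A(K)\oplus\A(J)$ is orthogonal, and for a slice exterior $V$ the kernel $P$ of $\A(K)\to\A(V)$ satisfies $P=P^\perp$~\cite[Theorem~4.4]{COT03}.

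A group is \textit{PTFA} if it has a finite normal series with torsion-free abelian quotients. Subgroups of PTFA groups are PTFA. A homomorphism $\phi$ from $\pi_1(M_K)$ to such a group has a von Neumann invariant $\rho(M_K,\phi)\in\mathbb{R}$, which depends only on $\ker\phi$. Let $\rho_0(K)$ be the average over the unit circle of the Levine--Tristram signature function of $K$. It is additive, and takes arbitrarily large values on connected sums of trefoils.

\begin{prop}\label{prop:rho}
For homomorphisms $\phi$ to PTFA groups, the following hold.
\begin{enumerate}
\item \cite[Theorem~4.2]{COT03} If $\phi$ extends over a slice exterior for $K$, then $\rho(M_K,\phi)=0$.
\item \cite[Proposition~5.1]{COT04} If $\phi$ has infinite cyclic image then $\rho(M_K,\phi)=\rho_0(K)$. If $\phi$ is trivial then $\rho(M_K,\phi)=0$.
\item \cite{CG85} There is a constant $C(K)$ such that $|\rho(M_K,\phi)|\leq C(K)$ for all $\phi$.
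\item \cite[Lemma~2.3]{CHL09} If $\phi$ is defined on $\pi_1(M_{K(\eta,J)})$ and kills the longitude of $J$, then it induces homomorphisms $\phi_K$ and $\phi_J$ on $\pi_1(M_K)$ and $\pi_1(M_J)$, and
\[
\rho(M_{K(\eta,J)},\phi)=\rho(M_K,\phi_K)+\rho(M_J,\phi_J).
\]
\end{enumerate}
\end{prop}

In particular, for a homomorphism $\psi$ from $\pi_1(M_K)$ to a PTFA group,
\begin{equation}\label{eq:rho}
\rho(M_{K(\eta,J)},\psi\circ c_*)=\rho(M_K,\psi)+
\begin{cases}\rho_0(J)&\text{if }\psi(\eta)\neq1,\\ 0&\text{if }\psi(\eta)=1.\end{cases}
\end{equation}
Taking $\psi$ to be the abelianization shows that infection along an infection curve does not change $\rho_0$.

If $\Gamma$ is PTFA then $\Q\Gamma$ is an Ore domain, with skew field of fractions $\K\Gamma$. Given $\pi_1(X)\to\Gamma$, we view a left $\Q\Gamma$--module $B$ as a local system on $X$. We use this same local system for both homology and cohomology, so that Poincar\'e duality reads $H^k(X;B)\cong H_{\dim X-k}(X,\partial X;B)$.

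\begin{lem}\label{lem:acyclic}
Let $V$ be a slice exterior, and let $\pi_1(V)\to\Gamma$ be a homomorphism to a PTFA group that is nontrivial on the meridian. Then $H^*(V;B)=0$ and $H^*(\partial V;B)=0$ for every left $\K\Gamma$--module $B$.
\end{lem}

\begin{proof}
Let $\mu$ be a meridian circle. Since $H_*(V,\mu;\Q)=0$, we have $H_*(V,\mu;\K\Gamma)=0$ by~\cite[Proposition~2.10]{COT03}. The circle $\mu$ is $\K\Gamma$--acyclic, so the chain complex of $V$ over $\K\Gamma$ is contractible. Hence $H_*(V;B)=0=H^*(V;B)$. Duality gives $H^*(V,\partial V;B)=0$, and the statement for $\partial V$ follows.
\end{proof}

Lastly, we need two theorems about topological $4$--manifolds. For the first, see also~\cite{FT95,CKP20}.

\begin{thm}[Freedman~\cite{Fre85}]\label{thm:freedman}
An untwisted Whitehead double of a boundary link, with any choice of clasps, is freely slice. That is, it bounds disjoint disks in $B^4$ whose exterior has fundamental group freely generated by meridians of the link.
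\end{thm}

\begin{thm}[{Boyer~\cite[Theorem~0.7 and Proposition~0.8]{Boy86}}]\label{thm:boyer}
Let $X_1$ and $X_2$ be simply connected $4$--manifolds with the same connected boundary $Y$ and with $\ks(X_1)=\ks(X_2)$. Let $\Lambda\colon H_2(X_1)\to H_2(X_2)$ be an isometry such that $\Lambda$, $(\Lambda^*)^{-1}$ and the identity of $H_*(Y)$ give an isomorphism between the exact sequences
\begin{equation}\label{eq:boyer}
0\to H_2(Y)\to H_2(X_i)\to H_2(X_i,Y)\to H_1(Y)\to0.
\end{equation}
If $H_1(Y;\Q)=0$, or if $X_1\cup_Y-X_2$ has even intersection form, then the identity of $Y$ extends to a homeomorphism $X_1\to X_2$ inducing $\Lambda$.
\end{thm}

%===========================================================
\section{Building shake concordances from null-homotopies}\label{sec:cobordisms}

The following notion lets us treat homology cobordisms, shake slice knots and shake concordances together.

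\begin{defn}\label{defn:admissible}
Let $r\in\Q$. An \textbf{$r$--admissible cobordism} from $L$ to $K$ is a homology cobordism $Z$ from $M^r_L$ to $M^r_K$ in which the positive meridians are homologous. When $r$ is an integer, we also require that the identity of $M^r_K$ extend to a homeomorphism $W^r_L\cup Z\to W^r_K$ taking $\alpha_L$ to $\alpha_K$.
\end{defn}

The product $M^r_K\times[0,1]$ is $r$--admissible, and so is the result of stacking two $r$--admissible cobordisms.

\begin{lem}\label{lem:shake}
Let $r\in\Z$. If there is an $r$--admissible cobordism from $L$ to $K$, then $L$ and $K$ are $r$--shake concordant. If moreover $L=U$, then $K$ is $r$--shake slice.
\end{lem}

\begin{proof}
We have an orientation-preserving embedding $h$ of $W^r_L$ in the interior of $W^r_K$, with $h_*\alpha_L=\alpha_K$. The second statement follows at once. By the topological disk theorem, a consequence of Quinn's annulus theorem~\cite{Qui82} (see~\cite{FNOP}), we may assume after an ambient isotopy that $h$ is the identity on the ball of radius $1/2$. Then $h$ embeds one punctured trace in the other and fixes $S^3$. The knot $L\subset S^3$ bounds a disk $D$ in its own punctured trace, namely the extended core of the $2$--handle. The sphere $h(D)\cup-D\subset W^r_{L,K}$ represents $h_*\alpha_L-\alpha_L=\alpha_K-\alpha_L$.
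\end{proof}

\begin{lem}\label{lem:start}
Suppose that $R$ bounds a smooth disk in $B^4$ whose exterior has fundamental group $G$, with meridian $t$. Let $r=p/q$ in lowest terms. Then there is an $r$--admissible cobordism $Z$ from $U$ to $R$ for which $\pi_1(E_R)\to\pi_1(Z)$ is the composite $\pi_1(E_R)\to G\to G/\nc{t^p}$.
\end{lem}

\begin{proof}
Delete a small ball centered on the disk, to get a concordance from $U$ to $R$. Its exterior has fundamental group $G$, in which the longitude is trivial. Let $Z$ be the result of gluing $(S^1\times D^2)\times[0,1]$ to this exterior with slope $r$. This is a homology cobordism that preserves meridians and has the stated fundamental group. If $r$ is an integer, the disk and the core of the $2$--handle form a sphere in $W^r_R$ of square $r$. Its tubular neighborhood is a copy of $W^r_U$ in which $\alpha_U=\alpha_R$, and its exterior is $Z$.
\end{proof}

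The cut-and-paste operation in the next proof is the one that Cochran, Friedl and Teichner~\cite{CFT09} perform on slice disk exteriors. Recognizing a trace by means of Theorem~\ref{thm:boyer} is a step taken from~\cite{FMNOPR}.

\begin{prop}\label{prop:infect}
Let $r\in\Q$, let $Z$ be an $r$--admissible cobordism from $L$ to $K$, and let $\eta$ be an infection curve for $K$ that is null-homotopic in $Z$. For every knot $J$ there is an $r$--admissible cobordism $Z'$ from $L$ to $K'=K(\eta,J)$. Moreover, the collapse $M^r_{K'}\to M^r_K$ extends to a map $g\colon Z'\to Z$ that is an isomorphism on $\pi_1$.
\end{prop}

\begin{proof}
The complement of an interior point of $Z$ is smoothable~\cite[Theorem~8.2]{FQ90}. So $\eta$ bounds a generically immersed disk $D$ in $Z$, and we may assume that it has $k\geq1$ double points. Let $N$ be a regular neighborhood of $D$, with $N\cap\partial Z=\nu\eta$. This is a kinky handle, and it has the following standard description (see~\cite[Section~2]{Fre82} or~\cite[Section~6.1]{GS99}). It is a boundary connected sum of $k$ copies of $S^1\times B^3$. Its boundary is the $0$--surgery on a link consisting of untwisted Whitehead doubles of $k$ meridians of an unknot, and that unknot is the curve $\eta\subset\partial N$.

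The intersection forms of $N$ and $Z$ both vanish. Hence the Seifert framings of $\eta$ in $\partial N$ and in $M^r_K$ agree, since each is the framing for which a push-off of $D$ has algebraic intersection number zero with $D$. Infection along $\eta$ turns its $k$ meridians into $k$ untwisted parallel copies of $J$, which form a boundary link. So $(\partial N)(\eta,J)$ is the $0$--surgery on an untwisted Whitehead double of a boundary link. Let $N'$ be the exterior of the disks given by Theorem~\ref{thm:freedman}. Then $\partial N'=(\partial N)(\eta,J)$, and $H_i(N')=0$ for $i\geq2$.

The group $\pi_1(\partial N')$ surjects onto the free groups $\pi_1(N')$ and $\pi_1(N)$, in the second case through the collapse $\partial N'\to\partial N$. Both surjections are isomorphisms on $H_1$. By Stallings' theorem~\cite{Sta65} and the residual nilpotence of free groups, the kernel of each is the intersection of the lower central series of $\pi_1(\partial N')$. Since $N$ is aspherical, the collapse therefore extends to a map $N'\to N$ that is an isomorphism on $\pi_1$. It is then also an isomorphism on homology.

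Put $Z'=\overline{Z-N}\cup N'$, glued along $\overline{\partial N-\nu\eta}$, and define $g\colon Z'\to Z$ by extending $N'\to N$ by the identity. The boundary components of $Z'$ are $M^r_L$ and $M^r_{K'}$, on which $g$ is the identity and the collapse $c$ respectively. By the van Kampen and Mayer--Vietoris theorems, $g$ is an isomorphism on $\pi_1$ and on homology. So $Z'$ is a homology cobordism that preserves meridians. Since $N$ is smooth and $N'$ is the complement of $k$ copies of $D^2\times D^2$ in $B^4$, additivity gives $\ks(N)=\ks(N')=0$ and $\ks(Z')=\ks(Z)$.

Now suppose that $r$ is an integer, and let $X=W^r_L\cup Z'$. Extend $g$ by the identity to a map
\[
g\colon X\to W^r_L\cup Z\cong W^r_K.
\]
This is a degree one map of manifolds with boundary, and an isomorphism on $\pi_1$ and homology. Thus $X$ is simply connected, and $g$ identifies the intersection forms and the sequences~\eqref{eq:boyer} of $X$ and $W^r_K$. Also $\ks(X)=\ks(W^r_K)=0$. The sequences~\eqref{eq:boyer} of $W^r_K$ and $W^r_{K'}$ are identified by sending $\alpha_K$ to $\alpha_{K'}$ and cocore to cocore. On the homology of the boundary this identification is $c_*^{-1}$, because $c$ has degree one and preserves the meridian. So the isometry $\Lambda\colon H_2(X)\to H_2(W^r_{K'})$ with $\Lambda(\alpha_L)=\alpha_{K'}$ is of the kind required in Theorem~\ref{thm:boyer}. For $r\neq0$, that theorem now shows that $Z'$ is $r$--admissible.

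For $r=0$ we must also check that $X\cup-W^0_{K'}$ has even intersection form. This manifold is obtained from $X$ by attaching a $0$--framed $2$--handle along the meridian, and then a $4$--handle. Since $c$ is the identity near the meridian, $g$ extends over these handles to a degree one homology isomorphism onto the double of $W^0_K$. The double has even intersection form, which completes the proof.
\end{proof}

%===========================================================
\section{Examples that are $r$--shake slice for all $r\neq0$}\label{sec:examples}

For $m\geq2$, let
\[
G_m=\langle a,t\mid ta^mt^{-1}=a^{m+1}\rangle.
\]
The following well-known computation is the reason that $G_m$ is not residually finite.

\begin{lem}\label{lem:group}
For $p\neq0$, the element $a$ generates a normal subgroup of $G_m/\nc{t^p}$. In particular this quotient is metabelian, and $[a,tat^{-1}]$ is trivial in it.
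\end{lem}

\begin{proof}
We may assume that $p>0$. In $G_m$ we have $t^pa^{m^p}t^{-p}=a^{(m+1)^p}$. So in the quotient the order of $a$ divides $(m+1)^p-m^p$, which is positive and prime to $m$. Hence $\langle a\rangle=\langle a^m\rangle$, and conjugation by $t$ carries this finite subgroup into itself.
\end{proof}

Take a two-component unlink with positive meridians $s$ and $t$. Let $R_m$ be a ribbon knot obtained by fusing the components along a band whose core reads the word $w=(ts^{-1})^m$. The exterior $V_m$ of the ribbon disk has one $0$--handle, two $1$--handles and one $2$--handle~\cite[Section~6.2]{GS99}, giving
\[
\pi_1(V_m)=\langle s,t\mid s=wtw^{-1}\rangle.
\]
In the free basis $\{a,t\}$, where $a=st^{-1}$, we have $w=a^{-m}$, and the relator is conjugate to
\begin{equation}\label{eq:relator}
a^{m+1}(ta^mt^{-1})^{-1}.
\end{equation}
Thus $\pi_1(V_m)=G_m$, with meridian $t$.

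Let $\beta\subset\partial V_m=M_{R_m}$ be the belt circle of the $2$--handle. Turning the handle decomposition upside down, we see that $\pi_1(M_{R_m})\to G_m$ is onto, with kernel normally generated by $\beta$. Choose a loop $\gamma$ in $M_{R_m}$ that maps to $[a,tat^{-1}]$. Both $\beta$ and $\gamma$ are null-homologous. Move them into $E_{R_m}$, and change crossings among them until they form an unlink in $S^3$. They are then infection curves for $R_m$, in the same free homotopy classes as before.

\begin{defn}\label{defn:Km}
Choose a knot $J_m$ with $\rho_0(J_m)>C(R_m)$. Let $K_m$ be the result of infecting $R_m$ by $J_m$ along both $\beta$ and $\gamma$.

A \textbf{descendant} of $K_m$ is a knot obtained from $K_m$ by finitely many (possibly zero) operations $K\mapsto K(\eta,J)$, where $\rho_0(J)\geq0$ and $\eta$ is an infection curve that is freely homotopic in $E_K$ to the longitude of $K$.
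\end{defn}

We can take $J_m$ to be a connected sum of trefoils, and Cha's bounds on the Cheeger--Gromov constant~\cite{Cha16} make the number of summands explicit.

\begin{rem}\label{rem:module}
The map from $\A(R_m)$ to $\A(V_m)=\Q[t^{\pm1}]/(mt-m-1)$ is onto, and its kernel $P$ is generated by $\beta$. Since $P=P^\perp$, the class of $\beta$ in $\A(R_m)$ is nonzero, and $\A(R_m)$ has order $(mt-m-1)((m+1)t-m)$. These polynomials are pairwise coprime as $m$ varies. Every descendant of $K_m$ has Alexander module isomorphic to $\A(R_m)$.
\end{rem}

\begin{prop}\label{prop:examples}
Let $K$ be either a descendant of some $K_m$, or a connected sum of knots of the form $\pm K_m$, with $m$ allowed to vary. For every rational $r\neq0$ there is an $r$--admissible cobordism from $U$ to $K$.
\end{prop}

\begin{proof}
Write $r=p/q$. Lemma~\ref{lem:start} gives an $r$--admissible cobordism from $U$ to $R_m$ with fundamental group $G_m/\nc{t^p}$. The curve $\beta$ is trivial already in $G_m$, and $\gamma$ is trivial in the quotient by Lemma~\ref{lem:group}. Apply Proposition~\ref{prop:infect} to $\beta$. The curve $\gamma$ is null-homotopic in the new cobordism, since $g$ is injective on $\pi_1$, so we can apply the proposition again. We obtain an $r$--admissible cobordism from $U$ to $K_m$ with metabelian fundamental group. The longitude of any knot lies in the second derived subgroup of the knot group, so it is null-homotopic in such a cobordism. As Proposition~\ref{prop:infect} does not change the fundamental group, the case of descendants follows by induction.

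A connected sum of knots $\pm K_m$ is obtained from the corresponding sum of knots $\pm R_m$ by infection along an unlink made of copies of the curves $\beta$ and $\gamma$. Apply Lemma~\ref{lem:start} to the boundary connected sum of the ribbon disks. The group of each summand maps to the fundamental group of the resulting cobordism through a copy of $G_m/\nc{t^p}$. So all the infection curves are null-homotopic, and we apply Proposition~\ref{prop:infect} to each in turn.
\end{proof}

%===========================================================
\section{Obstructions to sliceness}\label{sec:obstructions}

In this section we prove our first main theorem.

\begin{thm}\label{thm:slice}
There are knots $K_m$, $m\geq 2$, such that every nontrivial linear combination $K$ of the $K_m$ has the following properties.
\begin{enumerate}
\item $K$ is $r$--shake slice for every integer $r\neq 0$.
\item $M^r_K$ is homology cobordant to $M^r_U$ for every rational number $r\neq0$.
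\item $K$ is not slice, even in a homology $4$--ball, and is not $0$--shake slice.
\end{enumerate}
\end{thm}

The knots are those of Definition~\ref{defn:Km}. The proof, given at the end of the section, rests on the following proposition. It will be important later that nothing is assumed about the second summand.

\begin{prop}\label{prop:main}
Let $K$ be a descendant of $K_m$, let $Q$ be any knot, and let $V$ be a slice exterior for $K\#Q$. Then $\A(K)\to\A(V)$ is injective.
\end{prop}

\begin{proof}
Let $A=\A(V)/\im\A(Q)$. We will show that $\A(K)\to A$ is zero. This suffices, for the following reason. Let $P$ be the kernel of $\A(K)\oplus\A(Q)\to\A(V)$. If $\A(K)\to A$ is zero, then $P$ projects onto $\A(K)$. Since $P=P^\perp$, an element of $P\cap\A(K)$ is then orthogonal to all of $\A(K)$, and so it vanishes.

Write $R=R_m$, $M=M_{K\#Q}=\partial V$ and $\pi=\pi_1(V)$. The knot $K\#Q$ is obtained from $R$ by a sequence of infections: along $\beta$ and $\gamma$, then along curves homotopic to longitudes, and finally along a meridian. Let
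\[
f\colon M\to M_R
\]
be the composite of the collapses. We base all spaces on a meridian $\mu$ near which $f$ is the identity, and identify $\pi_1(V_m)$ with $G_m$ so that $\mu$ maps to $t$.

\medskip
\noindent\textit{Step 1. Let $\psi$ be a homomorphism from $\pi$ to a PTFA group whose restriction to $\pi_1(M)$ has the form $\bar\psi\circ f_*$. Then $\bar\psi(\beta)=\bar\psi(\gamma)=1$.}

We have $\rho_0(K)=\rho_0(R)=0$ and $\rho_0(K\#Q)=0$, so $\rho_0(Q)=0$. Thus all the knots used in the infections have $\rho_0\geq0$. If $\bar\psi$ were nontrivial on $\beta$ or on $\gamma$, then Proposition~\ref{prop:rho} and repeated use of~\eqref{eq:rho} would give
\[
0=\rho(M,\psi)\geq\rho(M_R,\bar\psi)+\rho_0(J_m)\geq-C(R)+\rho_0(J_m)>0.
\]

We will apply Step~1 three times.

\medskip
\noindent\textit{Step 2. The metabelian quotient.}

From now on we write the group $A$ multiplicatively. Let $\Gamma=A\rtimes\langle t\rangle$, which is metabelian and PTFA. Let $\phi\colon\pi\to\Gamma$ send $\mu$ to $t$ and each element of $\pi^{(1)}$ to its class in $A$. By the definition of $A$, the map $\phi$ kills $\pi_1(E_Q)^{(1)}$, so on $\pi_1(M)$ it factors through the collapse of $E_Q$. It factors through the remaining collapses by Lemma~\ref{lem:derived} with $n=1$. By Step~1, the induced homomorphism on $\pi_1(M_R)$ kills $\beta$. It therefore descends to a homomorphism
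\[
\theta\colon G_m\to\Gamma,\qquad\theta(t)=t,\quad\theta(a)\in A.
\]

Suppose, for a contradiction, that $\A(K)\to A$ is nonzero. Since $a$ normally generates $G_m^{(1)}$, we then have $\theta(a)\neq1$. Put $b=tat^{-1}$ and $x=\theta(ba^{-1})\in A$. As $b^m=a^{m+1}$ and $A$ is abelian,
\[
\theta(a)=x^m\qquad\text{and}\qquad\theta(b)=x^{m+1}.
\]
In particular $x\neq1$, so $x$ has infinite order.

\medskip
\noindent\textit{Step 3. Coefficient systems.}

The ring $\Q\Gamma$ is a skew Laurent polynomial ring in $t$ over the commutative domain $\Q A$. Let $\F$ be the skew field of skew Laurent series $\sum_{i\geq i_0}c_it^i$ with coefficients $c_i$ in the fraction field of $\Q A$. Let $\N\subset\F$ be the Novikov ring, consisting of the series with all $c_i\in\Q A$. We regard $\N$, $\F$ and $\F/\N$ as left $\Q\Gamma$--modules. Through $\phi$ and $\theta$ they give compatible local systems on $V$, $M$, $M_R$ and $V_m$. They have two properties.
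\begin{enumerate}
\item[(a)] The Bockstein map $\delta\colon H^1(X;\F/\N)\to H^2(X;\N)$ is an isomorphism for $X=V$ and for $X=M$.
\item[(b)] The map $f_*\colon H_1(M;\N)\to H_1(M_R;\N)$ is an isomorphism.
\end{enumerate}

Since $\F$ is a skew field containing $\Q\Gamma$, it contains $\K\Gamma$. So (a) follows from Lemma~\ref{lem:acyclic}.

For (b), by the Mayer--Vietoris sequence it is enough to show that each of the maps $E_J\to\nu\eta$ making up $f$ is an isomorphism on $H_*(-;\N)$. The curves $\beta$ and $\gamma$ and all longitudes map trivially to $\Gamma$. For these infections the local system is constant on $E_J$ and $\nu\eta$, and the map is an integral homology isomorphism. For the last infection, the local system on $E_Q$ and $\nu\eta$ comes from the abelianization onto $\langle t\rangle$. The ring $\N$ contains the field $\Q((t))$, so as a left $\Q[t^{\pm1}]$--module it is a vector space over $\Q(t)$. Knot exteriors and solid tori are $\Q(t)$--acyclic, so both sides vanish. This proves (b).

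\medskip
\noindent\textit{Step 4. The curve $\beta$ dies in $H_1(V;\N)$.}

Let $y$ be a based loop, in any of our spaces $X$, that maps trivially to $\Gamma$. Let $[y]\in H_1(X;\N)$ be the class of $y$ with coefficient $1\in\N$. The assignment $y\mapsto[y]$ is a homomorphism, and is natural in $X$. The group $H_1(X;\N)$ is a right $\N$--module, and conjugating $y$ multiplies $[y]$ on the right by an element of $\Gamma$. Hence
\[
\Pi=\{y\in\ker\phi\mid[y]=0\in H_1(V;\N)\}
\]
is a normal subgroup of $\pi$. The group $(\ker\phi)/\Pi$ embeds in a rational vector space, so $\pi/\Pi$ is PTFA.

If $y\in\pi_1(M)$ and $f_*(y)=1$, then $\phi(y)=1$, and $[y]=0$ in $H_1(M;\N)$ by (b). So Step~1 applies to $\pi\to\pi/\Pi$. We conclude that
\begin{equation}\label{eq:betadies}
[\beta']=0\in H_1(V;\N)
\end{equation}
for every $\beta'\in\pi_1(M)$ such that $f_*(\beta')$ lies in the conjugacy class of $\beta$.

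\medskip
\noindent\textit{Step 5. A cocycle on $G_m$ that detects $\gamma$.}

Consider the nonzero element
\[
d=\sum_{i=0}^{m}x^{mi}\;-\;t\sum_{i=0}^{m-1}x^{mi}\ \in\Q\Gamma.
\]
Let $\hat u$ be the crossed homomorphism from the free group on $a$ and $t$ to $\F$ determined by
\[
\hat u(a)=d^{-1},\qquad\hat u(t)=0,\qquad\hat u(yz)=\hat u(y)+\theta(y)\hat u(z).
\]
Its value on the relator~\eqref{eq:relator} is
\[
\hat u(a^{m+1})-\hat u(ta^mt^{-1})=d\,d^{-1}=1\in\N.
\]
So $\hat u$ descends to a crossed homomorphism $u\colon G_m\to\F/\N$. We also write $u$ for its class in $H^1(V_m;\F/\N)$, and for the restrictions to $M_R$.

The same computation shows that $\delta u\in H^2(V_m;\N)$ is represented by the cellular cochain with value $1$ on the unique $2$--handle. This class is Poincar\'e dual to the cocore of that handle, with coefficient $\pm1$. The boundary of the cocore is the belt circle. Since $\pi_1(M_R)\to G_m$ is onto, we may therefore base $\beta$ in $M_R$ so that
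\begin{equation}\label{eq:dual}
\delta u\cap[M_R]=\pm[\beta]\in H_1(M_R;\N).
\end{equation}

We claim that $u(\gamma)\neq0$. The image of $\gamma$ in $G_m$ is $[a,b]=(ab)(ba)^{-1}$, and $\hat u(b)=td^{-1}$. Thus
\[
\hat u([a,b])=\hat u(ab)-\hat u(ba)=(1-x^{m+1})\,d^{-1}+(x^m-1)\,t\,d^{-1}.
\]
The series $d^{-1}$ involves no negative powers of $t$, and its constant term is the inverse of that of $d$. So the constant term of $\hat u([a,b])$ is
\[
\frac{1-x^{m+1}}{1+x^m+x^{2m}+\cdots+x^{m^2}}.
\]
The ring $\Q A$ is a free module over $\Q[x^{\pm1}]$, with a basis of coset representatives containing $1$. If this fraction were in $\Q A$, the denominator would therefore divide the numerator in $\Q[x^{\pm1}]$. That is impossible, because $m^2>m+1$. Hence $\hat u([a,b])\notin\N$, which proves the claim.

\medskip
\noindent\textit{Step 6. The cocycle extends over $V$.}

Choose $\beta'\in\pi_1(M)$ with $f_*(\beta')=\beta$. Since $f$ has degree one, \eqref{eq:dual} gives
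\[
f_*\bigl(\delta f^*u\cap[M]\bigr)=\delta u\cap[M_R]=\pm f_*[\beta'].
\]
By (b), the class $\delta f^*u$ is Poincar\'e dual to $\pm[\beta']$. Duality identifies the connecting map $H^2(M;\N)\to H^3(V,M;\N)$, up to sign, with $H_1(M;\N)\to H_1(V;\N)$. So by~\eqref{eq:betadies}, $\delta f^*u$ is the restriction of a class in $H^2(V;\N)$. By (a), $f^*u$ is then the restriction of a class in $H^1(V;\F/\N)$.

Represent that class by a crossed homomorphism $v\colon\pi\to\F/\N$. After adding a principal crossed homomorphism, we may assume that $v$ restricts to $u\circ f_*$ on $\pi_1(M)$. Then
\[
\psi=(v,\phi)\colon\pi\to(\F/\N)\rtimes\Gamma
\]
is a homomorphism. Its image is PTFA, because $\F/\N$ is a rational vector space. Its restriction to $\pi_1(M)$ is $\bar\psi\circ f_*$, where $\bar\psi=(u,\theta)$, and $\bar\psi(\gamma)\neq1$ by Step~5. This contradicts Step~1. So $\A(K)\to A$ is zero, as required.
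\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Parts (1) and (2) follow from Proposition~\ref{prop:examples} and Lemma~\ref{lem:shake}.

If $K$ is $0$--shake slice, then surgery on the sphere in $W^0_K$ yields a slice exterior for $K$, as in~\cite[Proposition~5.1]{CR16}. So for (3) it is enough to show that $K$ has no slice exterior. Suppose that $V$ is one. Replacing $K$ by $-K$ if necessary, we can write $K$ as the connected sum of $n\geq1$ copies of some $K_m$ and a knot $Q$ that is a linear combination of the $K_\ell$ with $\ell\neq m$.

By Proposition~\ref{prop:main}, the Alexander module of each of the $n$ copies of $K_m$ injects into $\A(V)$. The orders of $\A(K_m)$ and $\A(Q)$ are coprime by Remark~\ref{rem:module}, so each copy also injects into $A=\A(V)/\im\A(Q)$. Let $\phi\colon\pi_1(V)\to A\rtimes\langle t\rangle$ be the natural homomorphism. Its target is metabelian, so it kills the longitudes of all the summands, and it is abelian on $\pi_1(E_Q)$. By Proposition~\ref{prop:rho},
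\[
0=\rho(M_K,\phi)=\rho_0(Q)+\sum_{i=1}^n\rho(M_{K_m},\phi_i),
\]
where $\phi_i$ is induced by $\phi$ on the $i$th copy of $K_m$. Here $\rho_0(Q)=0$. By Lemma~\ref{lem:derived}, each $\phi_i$ factors through $\pi_1(M_{R_m})$. There it is nontrivial on $\beta$, because $\beta$ is nonzero in $\A(R_m)\cong\A(K_m)$. So~\eqref{eq:rho} gives $\rho(M_{K_m},\phi_i)\geq\rho_0(J_m)-C(R_m)>0$ for each $i$, which is a contradiction.
\end{proof}

%===========================================================
\section{Non-concordant knots that are $r$--shake concordant for all $r$}\label{sec:concordant}

We now turn to the relative statement, in which no slope is excluded.

\begin{thm}\label{thm:conc}
There are knots $L_i$, $i\geq 0$, such that the following hold whenever $i\neq j$.
\begin{enumerate}
\item $L_i$ and $L_j$ are $r$--shake concordant for every integer $r$.
\item For every $r\in\Q$ there is a homology cobordism from $M^r_{L_i}$ to $M^r_{L_j}$ in which the positive meridians are homologous.
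\item $L_j$ is not concordant to $L_i$, nor to its reverse, its mirror image, or its inverse.
\end{enumerate}
\end{thm}

The $L_i$ will be descendants of $K_2$. To tell them apart we need to detect a longitude in a slice exterior, and the next proposition does this using only the conclusion of Proposition~\ref{prop:main}.

\begin{prop}\label{prop:longitude}
Let $V$ be a slice exterior for $K\#Q$. Suppose that $\A(K)\neq0$ and that $\A(K)\to\A(V)$ is injective. Let $\lambda\subset\partial E_K\subset M_{K\#Q}$ be the longitude of the summand $K$. Then $\lambda$ is nontrivial in some PTFA quotient $\Gamma$ of $\pi_1(V)$ with $\Gamma^{(3)}=1$.
\end{prop}

\begin{proof}
A Seifert surface for $K$ gives an expression $\lambda=\prod_i[y_i,z_i]$ with $y_i,z_i\in\pi_1(E_K)^{(1)}$. Put
\[
\omega=\sum_iy_i\wedge z_i\in{\textstyle\bigwedge^2_\Q}\,\A(K).
\]
Cap off the Seifert surface in $M_K$, and let $\Sigma$ be the corresponding lift to the infinite cyclic cover $\widetilde M_K$. As an alternating form on $H^1(\widetilde M_K;\Q)=\A(K)^*$, the element $\omega$ is, up to sign, the pairing
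\[
(\xi,\zeta)\mapsto\langle\xi\cup\zeta,[\Sigma]\rangle.
\]
This pairing is nonsingular by Milnor duality~\cite{Mil68}, so $\omega\neq0$. Since $\Sigma$ is homologous to its translate $t\Sigma$, the element $\omega$ is fixed by the diagonal action of $t$. By hypothesis, its image in $\bigwedge^2\A(V)$ is then also nonzero and fixed by $t$.

Let $\pi=\pi_1(V)$ and $S=\pi^{(1)}$, so that $S$ is the fundamental group of the infinite cyclic cover $\widetilde V$. The five-term exact sequence for the abelianization of $S$ gives a $t$--equivariant exact sequence
\[
H_2(S;\Q)\xrightarrow{\ \kappa\ }{\textstyle\bigwedge^2}\A(V)\longrightarrow\bigl(S^{(1)}/[S,S^{(1)}]\bigr)\otimes\Q\longrightarrow0.
\]
The second map is induced by the commutator, so it sends $\omega$ to $\lambda$. Since $H_2(V;\Q)=0$, the Wang sequence shows that $t-1$ is onto on $H_2(\widetilde V;\Q)$. That module surjects onto $H_2(S;\Q)$, so $t-1$ is onto on $\im\kappa$. As $\im\kappa$ is finite dimensional, $t-1$ is also injective on it. Therefore $\omega\notin\im\kappa$, and $\lambda$ has infinite order in the nilpotent group $S/[S,S^{(1)}]$.

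Let $T\subset S$ be the preimage of the torsion subgroup of $S/[S,S^{(1)}]$. It is characteristic in $S$, hence normal in $\pi$, and it does not contain $\lambda$. The group $S/T$ is torsion-free and nilpotent of class at most two, so both its center and the quotient by its center are torsion-free abelian. Thus $\Gamma=\pi/T$ is PTFA, with $\Gamma^{(3)}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $L_0=K_2$, and suppose that $L_0,\dots,L_j$ have been defined. Let $\mathcal{S}_j$ be the finite set consisting of these knots, their reverses, their mirror images and their inverses. By changing self-crossings of a longitude of $L_j$, we find an infection curve $\eta_j$ that is freely homotopic to the longitude in $E_{L_j}$. Choose a knot $T_j$ with
\[
\rho_0(T_j)>C(L_j\#Q)\quad\text{for all }Q\in\mathcal{S}_j,
\]
and set $L_{j+1}=L_j(\eta_j,T_j)$. Every $L_j$ is a descendant of $K_2$.

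Suppose that $r\neq0$. By Proposition~\ref{prop:examples}, there are $r$--admissible cobordisms from $U$ to $L_i$ and from $U$ to $L_j$. Gluing them along $M^r_U$ gives (2). If $r$ is an integer, then $L_i$ and $L_j$ are both $r$--shake slice by Lemma~\ref{lem:shake}, and (1) follows.

Suppose that $r=0$. The curve $\eta_j$ is null-homotopic in $M_{L_j}$. Applying Proposition~\ref{prop:infect} to $M_{L_j}\times[0,1]$ gives a $0$--admissible cobordism from $L_j$ to $L_{j+1}$. Stacking these gives one from $L_i$ to $L_j$ whenever $i<j$. This proves (2), and (1) follows from Lemma~\ref{lem:shake}.

For (3), it is enough to show that $L_{j+1}\#Q$ has no slice exterior when $Q\in\mathcal{S}_j$. Suppose that $V$ is one. By Propositions~\ref{prop:main} and~\ref{prop:longitude}, there is a homomorphism $\psi\colon\pi_1(V)\to\Gamma$, with $\Gamma$ PTFA and $\Gamma^{(3)}=1$, that is nontrivial on the longitude of the summand $L_{j+1}$. Now
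\[
L_{j+1}\#Q=(L_j\#Q)(\eta_j,T_j),
\]
and $\eta_j$ lies in $\pi_1(M_{L_j\#Q})^{(2)}$. By Lemma~\ref{lem:derived}, the restriction of $\psi$ to $\partial V$ has the form $\bar\psi\circ c_*$, where $c\colon M_{L_{j+1}\#Q}\to M_{L_j\#Q}$ is the collapse. The map $c$ takes the longitude of the summand $L_{j+1}$ to that of the summand $L_j$, which is freely homotopic to $\eta_j$. Hence $\bar\psi(\eta_j)\neq1$. By Proposition~\ref{prop:rho} and~\eqref{eq:rho},
\[
0=\rho(M_{L_{j+1}\#Q},\psi)=\rho(M_{L_j\#Q},\bar\psi)+\rho_0(T_j)\geq\rho_0(T_j)-C(L_j\#Q)>0.
\]
This contradiction completes the proof.
\end{proof}

\begin{rem}
Since slice exteriors were only required to be homology circles, the knots $L_i$ remain distinct up to concordance in any homology $S^3\times[0,1]$.
\end{rem}

\begin{thebibliography}{CFHH13}

\bibitem[AJOT13]{AJOT13} T.~Abe, I.~D. Jong, Y.~Omae and M.~Takeuchi, \emph{Annulus twist and diffeomorphic 4-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 219--235.

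\bibitem[Akb77]{Akb77} S.~Akbulut, \emph{On 2-dimensional homology classes of 4-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{82} (1977), 99--106.

\bibitem[Akb93]{Akb93} S.~Akbulut, \emph{Knots and exotic smooth structures on 4-manifolds}, J. Knot Theory Ramifications \textbf{2} (1993), 1--10.

\bibitem[BS62]{BS62} G.~Baumslag and D.~Solitar, \emph{Some two-generator one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. \textbf{68} (1962), 199--201.

\bibitem[Boy86]{Boy86} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem[Cha16]{Cha16} J.~C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[CKP20]{CKP20} J.~C. Cha, M.~H. Kim and M.~Powell, \emph{A family of freely slice good boundary links}, Math. Ann. \textbf{376} (2020), 1009--1030.

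\bibitem[CG85]{CG85} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CFHH13]{CFHH13} T.~D. Cochran, B.~D. Franklin, M.~Hedden and P.~D. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2193--2208.

\bibitem[CFT09]{CFT09} T.~D. Cochran, S.~Friedl and P.~Teichner, \emph{New constructions of slice links}, Comment. Math. Helv. \textbf{84} (2009), 617--638.

\bibitem[CHL09]{CHL09} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[COT03]{COT03} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

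\bibitem[COT04]{COT04} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CR16]{CR16} T.~D. Cochran and A.~Ray, \emph{Shake slice and shake concordant knots}, J. Topol. \textbf{9} (2016), 861--888.

\bibitem[CT07]{CT07} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[FMN$^+$21]{FMNOPR} P.~Feller, A.~N. Miller, M.~Nagel, P.~Orson, M.~Powell and A.~Ray, \emph{Embedding spheres in knot traces}, Compos. Math. \textbf{157} (2021), 2242--2279.

\bibitem[Fre82]{Fre82} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Fre85]{Fre85} M.~H. Freedman, \emph{A new technique for the link slice problem}, Invent. Math. \textbf{80} (1985), 453--465.

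\bibitem[FQ90]{FQ90} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[FT95]{FT95} M.~H. Freedman and P.~Teichner, \emph{4-manifold topology II: Dwyer's filtration and surgery kernels}, Invent. Math. \textbf{122} (1995), 531--557.

\bibitem[FNOP19]{FNOP} S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem[FT05]{FT05} S.~Friedl and P.~Teichner, \emph{New topologically slice knots}, Geom. Topol. \textbf{9} (2005), 2129--2158.

\bibitem[GS99]{GS99} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem[Lic79]{Lic79} W.~B.~R. Lickorish, \emph{Shake-slice knots}, in: Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 67--70.

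\bibitem[Liv83]{Liv83} C.~Livingston, \emph{Knots which are not concordant to their reverses}, Quart. J. Math. Oxford Ser. (2) \textbf{34} (1983), 323--328.

\bibitem[Liv02]{Liv02} C.~Livingston, \emph{Seifert forms and concordance}, Geom. Topol. \textbf{6} (2002), 403--408.

\bibitem[MP18]{MP18} A.~N. Miller and L.~Piccirillo, \emph{Knot traces and concordance}, J. Topol. \textbf{11} (2018), 201--220.

\bibitem[Mil68]{Mil68} J.~W. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[MPIM16]{MPIM} \emph{Problem list}, Conference on 4-manifolds and knot concordance, Max Planck Institute for Mathematics, Bonn, October 2016.

\bibitem[Pic19]{Pic19} L.~Piccirillo, \emph{Shake genus and slice genus}, Geom. Topol. \textbf{23} (2019), 2665--2684.

\bibitem[Qui82]{Qui82} F.~Quinn, \emph{Ends of maps. III. Dimensions 4 and 5}, J. Differential Geom. \textbf{17} (1982), 503--521.

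\bibitem[She26]{She26} W.~Shen, \emph{Topological shaking numbers and cabling}, arXiv:2610.06429.

\bibitem[Sta65]{Sta65} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Sti21]{Sti21} C.~R. Stine, \emph{The complexity of shake slice knots}, arXiv:2111.12666.

\bibitem[Yas15]{Yas15} K.~Yasui, \emph{Corks, exotic 4-manifolds and knot concordance}, arXiv:1505.02551.

\end{thebibliography}

\end{document}
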